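# A Short Proof of Mathieu's Theorem on Linear and Nonlinear Groups of Plane Automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be an infinite field. O. Mathieu proved that the group of polynomial automorphisms of $\mathbb A^2_K$ which fix the origin and have Jacobian one is not linear over any commutative ring, although one of its "finite-codimensional" subgroups embeds in $\mathrm{SL}(2,K(t))$.

We give a short proof. The nonlinearity comes from a single equation, built from two sets with equal power sums, and the argument is the same for all infinite fields. We also recover Mathieu's theorems on dimension three and on finitely generated subgroups.

*Summary*

Introduction

1. Definitions and Conventions
2. From Rings to Fields
3. Nonlinearity of $\mathrm{SAut}_0\,\mathbb A^2_K$
4. The Linear Representation of $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K$
5. Nonlinearity in Dimension Three
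6. Finitely Generated Subgroups

## Introduction

*0.1 General introduction*

Let $K$ be a field and let $\mathrm{Aut}\,\mathbb A^2_K$ denote the group of polynomial automorphisms of the plane. We say that a group is *linear over a ring* (resp. *over a field*) if it embeds in some $\mathrm{GL}(n,R)$, where $R$ is a commutative unital ring (resp. a field).

For a subgroup $S$ of $\mathrm{GL}(2,K)$, put
$$\mathrm{Aut}_S\,\mathbb A^2_K=\{\phi\in \mathrm{Aut}\,\mathbb A^2_K\mid \phi(0)=0,\ \mathrm d\phi|_0\in S\}.$$
We write $\mathrm{SAut}_0\,\mathbb A^2_K$ when $S=\mathrm{SL}(2,K)$, and $\mathrm{Aut}_1\,\mathbb A^2_K$ when $S$ is trivial. The maps $(x,y)\mapsto(x,y+ax)$, $a\in K$, form a group $U(K)$.

Cornulier [Co] observed that $\mathrm{Aut}\,\mathbb A^2_{\mathbb C}$ is not linear over a field. The main theorem of Mathieu's paper [M] is much more precise.

**Theorem A** (Mathieu). *(A.1) If $K$ is infinite, then $\mathrm{SAut}_0\,\mathbb A^2_K$ is not linear over a ring.*

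*(A.2) For every field $K$, the group $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K$ embeds in $\mathrm{SL}(2,K(t))$. If $K$ is not algebraic over its prime field, this group even embeds in $\mathrm{SL}(2,K)$.*

In [M] the last assertion has the slightly stronger hypothesis that $K\supset k(t)$ for an infinite field $k$.

Our purpose is to give a simpler proof of Theorem A. It occupies Sections 1 to 4. The last two sections are complements, where we prove the two other theorems announced in the introduction of [M].

For an ideal $\mathbf m$ of $K[x,y,z]$, let $\mathrm{Aut}_{\mathbf m}\,\mathbb A^3_K$ be the group of automorphisms congruent to the identity modulo $\mathbf m$. Let $\mathrm{TAut}_{\mathbf m}\,\mathbb A^3_K$ be its subgroup of tame elements, that is, of products of affine and triangular automorphisms.

**Theorem B** (Mathieu). *For every field $K$ and every ideal $\mathbf m$ of finite codimension, neither $\mathrm{TAut}_{\mathbf m}\,\mathbb A^3_K$ nor $\mathrm{Aut}_{\mathbf m}\,\mathbb A^3_K$ is linear over a ring.*

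**Theorem C** (Mathieu). *Suppose that $K$ has characteristic zero.*

*(C.1) The group generated by $\sigma(x,y)=(y,2x)$ and $\tau(x,y)=(x,y+x^2)$ is not linear over a ring.*

*(C.2) For $n\ge3$, the group generated by the elements of degree $<n$ of $\mathrm{SAut}_0\,\mathbb A^2_K$ embeds in $\mathrm{SL}(1+\mathrm{lcm}(1,\dots,n),K(t))$. Hence all finitely generated subgroups of $\mathrm{SAut}_0\,\mathbb A^2_K$ are linear over $K(t)$.*

*0.2 About the main points of the proof*

The hard part of Theorem A is (A.1). In [M], the reduction to a field rests on van der Kulk's amalgam and on reduced words in mixed products (§§2–3). The contradiction then comes from semi-algebraic characters, Newton polygons and weight spaces (§§7–8). Characteristic zero, characteristic $p$ and the subfields of $\overline{\mathbb F}_p$ each require some separate treatment. The earlier version [M0] also relies on amalgams and semi-algebraic characters.

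We replace these tools by two observations.

- If a point can be moved while three others stay fixed, then two nontrivial normal subgroups cannot commute. This is all that the reduction to a field requires.
- The Zariski closures of an increasing sequence of matrix groups have bounded dimension. But for each $N$, equal power sums provide a group equation which holds for all maps $(x,y+f(x))$ with $\deg f<N$, and which has only the trivial solution in some infinite group of such maps of bounded degree. So the dimensions keep growing.

As far as we know, the second argument is new in this context. Its closest relatives are the finite differences in [Co] and the power sums in [M, §11], which serve there to compute nilpotency classes. The first observation is a simple instance of the way identities are excluded in permutation groups, see [Ab] and [HO]. The use of Zorn's Lemma in Lemma 3 is Mathieu's.

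For (A.2) the gain is smaller. The underlying free product is that of [M, §§2.9, 5.3], and ping-pong already appears in [M0]. We write the representation explicitly and play one ping-pong game, with two players, on both groups at once. This removes Nagao's theorem, amalgams and mixed products.

Besides textbook facts, we quote only the classical generation theorem of Jung and van der Kulk, stated in 4.1. It is not needed for (A.1). The linearity criteria and the examples of [M, §§9–10] are not treated here.

## 1. Definitions and Conventions

Automorphisms are composed as maps. They act on $R^2$ for every commutative $K$-algebra $R$.

For a nonzero vector $v=(a,b)\in K^2$, put $\ell_v(x,y)=bx-ay$. For $f\in K[X]$, define the *shear*
$$s_{v,f}(w)=w+f(\ell_v(w))\,v .$$
Since $\ell_v(v)=0$, the map $f\mapsto s_{v,f}$ is an injective homomorphism on the additive group $K[X]$. For $g\in \mathrm{SL}(2,K)$ and $\lambda\in K^*$ we have $\ell_{gv}\circ g=\ell_v$ and $\ell_{\lambda v}=\lambda\ell_v$. Hence
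$$g\,s_{v,f}\,g^{-1}=s_{gv,f},\qquad s_{\lambda v,f}=s_{v,\lambda f(\lambda X)}.\tag{1}$$
The subgroup $E_v=\{s_{v,f}\mid f\in X^2K[X]\}$ of $\mathrm{Aut}_1\,\mathbb A^2_K$ therefore depends only on the line $Kv$. Shears along the axes are written
$$u_f(x,y)=(x,y+f(x)),\qquad u'_f(x,y)=(x+f(y),y).$$

## 2. From Rings to Fields

In this section and the next, $K$ is infinite.

*2.1 Separating groups*

Adapting a term of [Ab], we call a subgroup $G$ of $\mathrm{Aut}\,\mathbb A^2_K$ *separating* if it has the following property. For every finite set $F\subset K^2$ and every point $q\notin F\cup\{0\}$, some element of $G$ fixes $F$ pointwise and moves $q$.

**Lemma 1.** *Every subgroup containing $\mathrm{Aut}_1\,\mathbb A^2_K$ is separating.*

*Proof.* For all but finitely many $a\in K$, the form $\ell=\ell_{(1,a)}$ satisfies $\ell(q)\notin\ell(F\cup\{0\})$. Put $f=X^2\prod_{p\in F}(X-\ell(p))$. For any $c\ne0$, the shear $s_{(1,a),cf}$ fixes $F$ pointwise and moves $q$. ∎

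**Lemma 2.** *Let $g,h$ be nontrivial elements of a separating group $G$. Then some conjugate of $g$ in $G$ does not commute with $h$.*

*Proof.* As $K$ is infinite, finitely many nonzero polynomial maps $K^2\to K^2$ are simultaneously nonzero at some point.

Choose $p$ with $g(p)\notin\{0,p\}$. If $s\in G$ fixes $p$ and moves $g(p)$, then $sgs^{-1}\ne g$. So, after replacing $g$ by a conjugate, we may assume $g\neq h$. We may also assume $gh=hg$.

Now $g$ differs from each of the maps $0,\mathrm{id},h,gh$. Choose a new point $p$ with
$$g(p)\notin\{0,\ p,\ h(p),\ gh(p)\}.$$
Let $s\in G$ fix $p$, $h(p)$, $gh(p)$ and move $g(p)$. Then $g'=sgs^{-1}$ satisfies
$$g'h(p)=gh(p)=hg(p)\neq hsg(p)=hg'(p).\qquad∎$$

*2.2 The reduction*

The following argument is taken from [M, §§3.2–3.3].

**Lemma 3.** *A separating group which is linear over a ring is linear over an algebraically closed field.*

*Proof.* Let $G\subset \mathrm{GL}(n,R)$. Consider the ideals $J$ for which $G\to \mathrm{GL}(n,R/J)$ is injective. They are stable under unions of chains, so Zorn's Lemma gives a maximal one. Replace $R$ by the corresponding quotient, which is nonzero because $G\ne\{1\}$.

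Suppose that $ab=0$ for nonzero $a,b\in R$. By maximality there are nontrivial $g,h\in G$ with $g\equiv1 \bmod a$ and $h\equiv 1\bmod b$. Every conjugate $g'$ of $g$ is congruent to $1$ modulo $a$, so
$$(g'-1)(h-1)=0=(h-1)(g'-1).$$
Thus $g'$ commutes with $h$, contrary to Lemma 2. Hence $R$ is a domain, and it embeds in an algebraically closed field. ∎

## 3. Nonlinearity of $\mathrm{SAut}_0\,\mathbb A^2_K$

*3.1 Equal power sums*

The next construction goes back to Prouhet [P].

**Lemma 4.** *Let $I$ be an infinite additive subgroup of $K$ and let $N\geq0$. There are disjoint nonempty finite sets $P,Q\subset I\setminus\{0\}$ such that*
$$\sum_{\lambda\in P}\lambda^m=\sum_{\lambda\in Q}\lambda^m\qquad\text{for } 0\le m\le N.$$

*Proof.* For $N=0$, take two distinct singletons. Suppose that $P,Q$ work for $N$. Choose $a\in I$ such that $a+(P\cup Q)$ does not meet $P\cup Q\cup\{0\}$. Then $P\cup(a+Q)$ and $Q\cup(a+P)$ work for $N+1$, because $X^m-(X+a)^m$ has degree at most $N$ when $m\le N+1$. ∎

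*3.2 Chains of matrix groups*

Let $L$ be an algebraically closed field. The Zariski closure $\overline H$ of a subgroup $H$ of $\mathrm{GL}(n,L)$ is an algebraic group, whose identity component has finite index [H, §§7.3–7.4].

**Lemma 5.** *Let $H_1\subset H_2\subset\cdots$ be subgroups of $\mathrm{GL}(n,L)$. There is an $N$ such that every infinite subgroup of every $H_M$ meets $\overline{H_N}$ nontrivially.*

*Proof.* Choose $N$ so that $\dim\overline{H_N}$ is maximal. We may assume $M\geq N$. The groups $\overline{H_N}\subset\overline{H_M}$ have the same dimension, hence the same identity component. So the first has finite index in the second. ∎

*3.3 Proof of Theorem A.1*

**Theorem A.1.** *If $K$ is infinite, then $\mathrm{SAut}_0\,\mathbb A^2_K$ is not linear over a ring.*

*Proof.* Suppose the contrary. By Lemmas 1 and 3, we may regard $\mathrm{SAut}_0\,\mathbb A^2_K$ as a subgroup of $\mathrm{GL}(n,L)$, with $L$ algebraically closed. Let $N$ be given by Lemma 5 for the groups
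$$H_M=\{u_f\mid f(0)=0,\ \deg f<M\},$$
and let $P,Q\subset K^*$ be given by Lemma 4 for this $N$.

Put $h_\lambda(x,y)=(\lambda^{-1}x,\lambda y)$, and fix an order on $P$ and on $Q$. The solutions $u\in \mathrm{GL}(n,L)$ of
$$\prod_{\lambda\in P}h_\lambda\,u\,h_\lambda^{-1}=\prod_{\lambda\in Q}h_\lambda\,u\,h_\lambda^{-1}\tag{2}$$
form a Zariski closed set. Since $h_\lambda u_fh_\lambda^{-1}=u_{\lambda f(\lambda X)}$, the element $u_f$ is a solution exactly when
$$\sum_{\lambda\in P}\lambda f(\lambda X)=\sum_{\lambda\in Q}\lambda f(\lambda X).\tag{3}$$
By the choice of $P$ and $Q$, this holds when $\deg f<N$. So (2) holds on $H_N$, and therefore on $\overline{H_N}$.

Now let $f\in XK[X]$ vanish at all points of $P\cup Q$ except exactly one. Setting $X=1$ shows that (3) fails for $cf$ whenever $c\in K^*$. Thus the infinite group $\{u_{cf}\mid c\in K\}$, which lies in some $H_M$, meets $\overline{H_N}$ trivially. This contradicts the choice of $N$. ∎

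## 4. The Linear Representation of $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K$

The field $K$ is now arbitrary. Let $\mathrm{Aff}$ be the group of affine automorphisms of the plane.

*4.1 Generators*

**Theorem of Jung and van der Kulk** ([J], [vdK], see also [D]). *For every field $K$, the group $\mathrm{Aut}\,\mathbb A^2_K$ is generated by $\mathrm{Aff}$ and the maps $u_f$, $f\in K[X]$.*

**Lemma 6.** *The groups $E_v$ generate $\mathrm{Aut}_1\,\mathbb A^2_K$.*

*Proof.* Let $E\subset \mathrm{Aut}_1\,\mathbb A^2_K$ be the group they generate. For $\alpha\in \mathrm{Aff}$, the map $\alpha^{-1}u_f\alpha$ is a shear along $v=(\mathrm d\alpha)^{-1}(0,1)$. Splitting off the terms of degree $\le1$ of its polynomial shows that it lies in $\mathrm{Aff}\cdot E_v$. Hence $u_f\alpha\in \mathrm{Aff}\cdot E$.

So the set $\mathrm{Aff}\cdot E$ is stable under left multiplication by $\mathrm{Aff}$ and by all $u_f$. It is therefore the whole group $\mathrm{Aut}\,\mathbb A^2_K$. Since $\mathrm{Aff}$ meets $\mathrm{Aut}_1\,\mathbb A^2_K$ trivially, the lemma follows. ∎

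Consider the following subgroups of $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K=U(K)\cdot \mathrm{Aut}_1\,\mathbb A^2_K$:
$$A=\{u_f\mid f\in XK[X]\},\qquad B=\{u'_f\mid f\in X^2K[X]\}.$$
The group $A$ contains $U(K)$ and $E_{(0,1)}$. By (1), the conjugates of $B=E_{(1,0)}$ under $U(K)$ are all the groups $E_{(1,a)}$. So Lemma 6 shows that the natural homomorphism
$$\pi:A*B\to \mathrm{Aut}_{U(K)}\,\mathbb A^2_K$$
is onto. Define a second homomorphism $\rho:A*B\to \mathrm{SL}(2,K[t])$ by
$$\rho(u_f)=\begin{pmatrix}1&0\\ f(t)/t&1\end{pmatrix},\qquad \rho(u'_f)=\begin{pmatrix}1&f(t)/t\\0&1\end{pmatrix}.$$

*4.2 One ping-pong for two actions*

**Lemma 7.** *Both $\pi$ and $\rho$ are injective.*

*Proof.* Each of them makes $A*B$ act on the pairs $(x,y)\in K[t]^2$. Consider the disjoint nonempty sets
$$\Omega_1=\{\deg x>\deg y\ge1\},\qquad \Omega_2=\{\deg y\ge\deg x\geq1\}.$$

Let $u_f\in A$ with $d=\deg f\ge1$, and let $(x,y)\in\Omega_1$. Then $u_f$ fixes $x$ and adds to $y$ a polynomial of degree $d\deg x$ (under $\pi$) or $d-1+\deg x$ (under $\rho$). Both numbers are at least $\deg x$, so $u_f\Omega_1\subset\Omega_2$.

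Let $u'_f\in B$ with $d=\deg f\ge2$, and let $(x,y)\in\Omega_2$. Then $u'_f$ fixes $y$ and adds to $x$ a polynomial of degree $d\deg y$ or $d-1+\deg y$. Both numbers exceed $\deg y$, so $u'_f\Omega_2\subset\Omega_1$.

Since $A$ is infinite, every nontrivial element of $A*B$ is conjugate, by an element of $A$, to a reduced word whose first and last letters lie in $A$. In both actions such a word sends $\Omega_1$ into $\Omega_2$. So it lies in neither kernel. ∎

*4.3 Proof of Theorem A.2*

**Theorem A.2.** *The group $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K$ embeds in $\mathrm{SL}(2,K[t])$. If $K$ is not algebraic over its prime field $\mathbb F$, it embeds in $\mathrm{SL}(2,K)$.*

*Proof.* The first embedding is $\rho\circ\pi^{-1}$.

For the second, choose a transcendence basis of $K$ over $\mathbb F$. Let $\theta$ be one of its elements and let $k$ be the subfield generated by the others. Since $K$ is algebraic over $k(\theta)$, the rings $k[X]$ and $K[X]$ have the same cardinality. As $\mathbb F$ is finite or countable, they have the same infinite dimension over $\mathbb F$.

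Hence $A$ and $B$ are isomorphic to their analogues over $k$. Lemma 7 for the field $k$ then embeds $A*B$ in $\mathrm{SL}(2,k[\theta])\subset \mathrm{SL}(2,K)$. ∎

This completes the proof of Theorem A. As in [M], it has the following consequence.

**Corollary.** *If $K$ is finite, then $\mathrm{Aut}\,\mathbb A^2_K$ is linear over $K(t)$.*

*Proof.* The group $\mathrm{Aff}$ is finite, so $\mathrm{Aut}_{U(K)}\,\mathbb A^2_K$ has finite index. Take the representation induced from $\rho\circ\pi^{-1}$. ∎

## 5. Nonlinearity in Dimension Three

We apply Sections 2 and 3 over the field $K(z)$, which is infinite even when $K$ is finite. Translations take the place of the diagonal maps.

*Proof of Theorem B.* The ideal $I=\mathbf m\cap K[z]$ of $K[z]$ is nonzero, hence infinite. The elements of $\mathrm{TAut}_{\mathbf m}\,\mathbb A^3_K$ which preserve the coordinate $z$ form a subgroup $G$ of $\mathrm{Aut}\,\mathbb A^2_{K(z)}$. It suffices to show that $G$ is not linear over a ring.

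For $f\in I[X]$ and $a\in K[z]$, the maps $u_f$, $u'_f$ and $s_{(1,a),f}=u_{aX}\,u'_{f(-X)}\,u_{aX}^{-1}$ are tame and congruent to the identity modulo $I$. So they belong to $G$. In the proof of Lemma 1 we can take $a\in K[z]$ and choose $c\neq0$ with $cf\in I[X]$. Thus $G$ is separating.

Suppose that $G$ is linear over a ring. By Lemma 3 we may assume $G\subset \mathrm{GL}(n,L)$, with $L$ algebraically closed. Take $N$ as in Lemma 5 for the groups
$$H_M=\{u_f\mid f\in I[X],\ \deg f<M\},$$
and take $P,Q\subset I$ as in Lemma 4. Consider equation (2) for the elements $h_\lambda(x,y)=(x-\lambda,y)$ of $G$. For $u=u_f$ it reads
$$\sum_{\lambda\in P}f(X+\lambda)=\sum_{\lambda\in Q}f(X+\lambda).$$
It holds on $H_N$, hence on $\overline{H_N}$.

Let $f$ be the product of the factors $X-\lambda$ over all $\lambda\in P\cup Q$ but one. Setting $X=0$ shows that the equation fails for $cf$ whenever $c\in I\setminus\{0\}$. So the infinite group $\{u_{cf}\mid c\in I\}$ lies in some $H_M$ and meets $\overline{H_N}$ trivially, a contradiction. ∎

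## 6. Finitely Generated Subgroups

Here $K$ has characteristic zero. The key ideas of this section are not ours. The eigenvalue argument in 6.1 is that of [M, §4], where it reproves a result of [DS] based on [We]. The representation in 6.3 is that of [M, §6]. We only shorten the verifications.

*6.1 Proof of Theorem C.1*

Put $h=\sigma^{-2}=\frac12\,\mathrm{id}$ and $\tau'=\sigma\tau\sigma^{-1}=u'_{X^2/4}$. Then
$$h\tau h^{-1}=\tau^2,\qquad h\tau'h^{-1}=\tau'^2.$$
Since $\tau\in A$ and $\tau'\in B$, Lemma 7 shows that $\langle\tau^m,\tau'^m\rangle$ is free of rank two for every $m\ge1$.

First consider any representation of $\langle\sigma,\tau\rangle$ over a field $L$, and keep the same letters for the matrices. We claim that, for all sufficiently divisible $m$ and all large $j$, every product of $j$ factors taken from $\{\tau^m-1,\ \tau'^m-1\}$ is zero.

Squaring permutes the eigenvalues of $\tau$, and those of $\tau'$, so they are roots of unity. For sufficiently divisible $m$, the matrices $\tau^m$ and $\tau'^m$ are therefore unipotent, and even trivial if $L$ has positive characteristic. In characteristic zero, conjugation by $h$ doubles their logarithms. So it multiplies a product of $j$ such logarithms by $2^j$. This conjugation has finitely many eigenvalues, so the product vanishes for large $j$. The claim follows by expanding the exponentials.

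Now suppose that $\langle\sigma,\tau\rangle\subset \mathrm{GL}(n,R)$. We may assume that $R$ is finitely generated, hence noetherian. Then $\mathfrak p_1\cdots\mathfrak p_r=0$ for some prime ideals $\mathfrak p_i$, not necessarily distinct. Choose $m$ and $j$ for which the claim holds modulo every $\mathfrak p_i$. Then all products of $rj$ factors vanish over $R$.

So $\tau^m-1$ and $\tau'^m-1$ generate a nilpotent nonunital ring $\mathfrak n$. The nilpotent group $1+\mathfrak n$ contains a free group of rank two, which is absurd. ∎

*6.2 Reduced products of shears*

A product $\phi=s_{v_r,f_r}\cdots s_{v_1,f_1}$ is *reduced* if $r\geq1$, each $f_i$ is a nonzero element of $X^2K[X]$, and $Kv_i\ne Kv_{i+1}$ for all $i<r$.

**Lemma 8.** *A reduced product satisfies $\deg\phi\ge\prod_i\deg f_i$. Consequently*
$$\mathrm{SAut}_0\,\mathbb A^2_K=\mathrm{SL}(2,K)\ltimes \mathop{\ast}_{Kv\in\mathbb P^1_K}E_v .$$

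*Proof.* Let $w\in K[t]^2$ have degree $d\geq1$ and leading coefficient outside $Kv$. If $\deg f\ge2$, then $s_{v,f}(w)$ has degree $d\deg f$ and leading coefficient in $Kv$. So for $v_0\notin Kv_1$, the vector $\phi(tv_0)$ has degree $\prod_i\deg f_i$. This proves the inequality and shows that $\phi\neq1$. The second assertion now follows from Lemma 6. ∎

*6.3 Proof of Theorem C.2*

Let $E_v^{<n}\subset E_v$ be the subgroup defined by $\deg f<n$. By Lemma 8, all elements of degree $<n$ lie in the subgroup
$$G=\mathrm{SL}(2,K)\ltimes\mathop{\ast}_{Kv\in\mathbb P^1_K}E_v^{<n}.$$
It suffices to embed $G$.

Write $\mathrm{lcm}(1,\dots,n)=2m$. Let $V_j$ be the space of forms of degree $j$ on $K^2$, and put $W=V_m\oplus V_{m-1}$, of dimension $2m+1$. The group $\mathrm{SL}(2,K)$ acts on $W$ with determinant one. The action is faithful, since an element which fixes $\ell^m$ and $\ell^{m-1}$ fixes the linear form $\ell$.

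Let $\partial_v$ be the derivative in the direction $v$, and define $\eta_v\in \mathrm{End}(W)$ by
$$\eta_v(p,q)=(\ell_v\,q,\ \partial_vp).$$
Then $g\eta_vg^{-1}=\eta_{gv}$ for $g\in\mathrm{SL}(2,K)$, and $\eta_{\lambda v}=\lambda\eta_v$. Since $\partial_v\ell_v=0$, the operator $\eta_v^2$ acts as $\ell_v\partial_v$ on both summands. Therefore
$$\eta_v^{2m}(p,q)=(m!\,p(v)\,\ell_v^m,\ 0),\qquad \eta_v^{2m+1}=0.\tag{4}$$
The formula $\mu(s_{v,f})=\exp\big(t\,\eta_vf(\eta_v)\big)$ is compatible with both identities (1), and it defines a homomorphism on each $E_v^{<n}$. So it extends the action of $\mathrm{SL}(2,K)$ to a homomorphism $\mu:G\to \mathrm{SL}(2m+1,K[t])$.

Let $s_{v,f}\in E_v^{<n}$ be nontrivial, and let $cX^j$ be the lowest term of $Xf(X)$. Then $j\le n$, so $d=2m/j$ is a positive integer. By (4), $\mu(s_{v,f})$ has degree $d$ in $t$, with leading coefficient $c^d\eta_v^{2m}/d!$.

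For a reduced product $\phi\in G$, formula (4) gives $\eta_{v_r}^{2m}\cdots\eta_{v_1}^{2m}\neq0$, because $\ell_{v_i}(v_{i+1})\neq0$. Hence $\mu(g\phi)$ has positive degree in $t$ for every $g\in \mathrm{SL}(2,K)$. The kernel of $\mu$ thus lies in $\mathrm{SL}(2,K)$, and so it is trivial. ∎
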